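\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\sL{\mathscr{L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gen}{gen}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title[Integral points of fixed degree over function fields]{Integral points of fixed degree over function fields: every dimension, with a square-root error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k$ be a global function field with constant field $\F_q$. For all $n\ge1$ and $e\ge2$, in every characteristic, we give an asymptotic expansion for the number of integral points of degree $e$ and height $m$ in affine $n$-space over $k$. The main term has size $q^{\max(n,e)m}$, up to a power of $m$. The error is $O(q^{(\theta+\eps)m})$, where $\theta=\frac n2+1$ if $n>e$ and $\theta=\frac{e+1}2+\frac{n-1}e$ if $n\le e$. Neither formula for $\theta$ can be improved in general. The one pair for which this saves nothing, $(n,e)=(2,2)$, is settled separately. Behajaina and Shankar had obtained the leading term for $n>e$, with three exceptions, and with relative error $O(1/m)$.
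\end{abstract}
\maketitle

\section{Introduction}
This article counts algebraic integral points of prescribed degree and height over a global function field, with an error close to the square root of the main term.

Over number fields, the systematic counting of points of fixed degree goes back to Schmidt \cite{Sch93}. For integral points of degree $e\ge2$ in affine $n$-space, asymptotic formulas were found by Chern and Vaaler \cite{CV01} and Barroero \cite{Bar14} when $n=1$, and by Widmer \cite{Wid16} in a range containing $n\ge e+8$. Dietmann, Shankar and Widmer \cite{DSW26} have just completed the case $e=2$ over $\mathbb Q$.

Over function fields, points of projective space were counted by Thunder and Widmer \cite{TW13}. Later work of Thunder, described in \cite[\S1]{BS26}, gives asymptotics for $n>e$ and the order of magnitude for $n\le e$. Integral points were first considered by Behajaina and Shankar \cite{BS26}. They found the leading term, with relative error $O(1/m)$, when $n>e$ and $(n,e)\notin\{(3,2),(4,3),(5,4)\}$. They also completed the case $e=2$ over $\F_q(t)$ for odd $q$.

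Let $k/\F_q(t)$ be an extension of degree $d$ with constant field $\F_q$, and let $p$ be the characteristic. Let $S$ be the set of places of $k$ above $\infty$, and $\cO_k$ the ring of $S$-integers. Write $\cK$ for the set of extensions $K\subset\overline k$ of degree $e$ over $k$ with constant field $\F_q$. As in \cite{BS26}, we study
$$
N_{\cO_k}(n,e,m)=\#\{\alpha\in\overline{\cO_k}^{\,n}\mid k(\alpha)\in\cK,\ \deg(\alpha)_\infty=m\}.
$$
Here $(\alpha)_\infty$ is the polar divisor of $\alpha$ in $k(\alpha)$, so the last condition says that $\alpha$ has absolute logarithmic height $m/(de)$. Put
$$
\theta=\max\Big\{\frac n2+1,\ \frac{e+1}2+\frac{n-1}e\Big\}.
$$
The first entry minus the second equals $(e-2)(n-e-1)/(2e)$. One has $\theta<\frac12\max(n,e)+\frac32$, and $\theta<\max(n,e)$ unless $n=e=2$. A \emph{quasi-polynomial} is a polynomial in $m$ with periodic coefficients.

\begin{thm}\label{thm:main}
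Let $n\ge1$ and $e\ge2$, and put $s=\#S$. There are quasi-polynomials $P$, of degree less than $se$, and $Q_j$, of degree less than $s$, such that for every $\eps>0$
\begin{equation}\label{eq:main}
N_{\cO_k}(n,e,m)=P(m)q^{nm}+\sum_{\theta<j\le e}Q_j(m)q^{jm}+O_{k,n,e,\eps}\big(q^{(\theta+\eps)m}\big).
\end{equation}
The sum is over integers $j$, and $P=0$ if $n\le2$.
\end{thm}

The first term is a sum over fields. The others come from \emph{collinear} points, by which we mean points on a line defined over $k$.

To give the leading constants, let $g_K$, $J_K$ and $\zeta_K$ be the genus, class number and zeta function of $K$. Let $s_K$ be the number of places $w$ of $K$ above $S$, and $\rho_K$ the greatest common divisor of their degrees. Set
$$
\Pi_K(T)=\prod_{w\mid S}(1-T^{\deg w}),\qquad
S_{\cO_K}(n)=\frac{\rho_K\,\Pi_K(q^{-n})\,q^{n(1-g_K)}}{(s_K-1)!\prod_{w\mid S}\deg w}.
$$
Following \cite{BS26}, let $S_{\cO_k}(n,e)$ be the sum of $S_{\cO_K}(n)$ over the $K\in\cK$ in which $S$ splits completely. Let $\mathfrak L$ be the set of lines in $\mathbb A^n_k$ that meet $\cO_k^n$. For $\Lambda\in\mathfrak L$, let $u(\Lambda)$ be the height of its direction, relative to $k$, and put
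$$
r(\Lambda)=\sum_{v\in S}\deg v\cdot\min_{y\in\Lambda(k_v)}\max\{0,-\ord_v y_1,\dots,-\ord_vy_n\}.
$$
Clearly $N_{\cO_k}(n,e,m)=0$ unless $\rho_k\mid m$.

\begin{thm}\label{thm:lead}
As $m\to\infty$ through multiples of $\rho_k$, the number $N_{\cO_k}(n,e,m)$ is $1+O(1/m)$ times
\begin{align*}
&S_{\cO_k}(n,e)\,m^{se-1}q^{nm}&&\text{if }n\ge\max(e,3),\\
&e\,S_{\cO_k}(e)\Big(\sum_{\Lambda\in\mathfrak L}q^{-\binom{e+1}2u(\Lambda)-\binom e2r(\Lambda)}\Big)m^{s-1}q^{em}&&\text{if }n<e,\\
&\frac{3\,c_k\,q^2\rho_k\,\Pi_k(q^{-2})^2}{4\,(2s-1)!\prod_{v\in S}(\deg v)^2}\,m^{2s}q^{2m}&&\text{if }n=e=2.
\end{align*}
Both series converge to positive numbers, and
$$
c_k=\frac{2^{1-s}J_k\,q^{3-5g_k}\,\Pi_k(q^{-1})}{(q-1)\,\zeta_k(2)\,\Pi_k(q^{-2})}.
$$
\end{thm}

Thus the leading term of \cite[Theorem 1.1]{BS26} is correct exactly when $n\ge\max(e,3)$. Next, both entries in the definition of $\theta$ are needed.

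\begin{thm}\label{thm:sharp}
Suppose that one of the following holds:
\begin{enumerate}
\item $2\le n\le e$ and $2n\ne e+2$;
\item $e$ is even, $n\ge2e-1$, and $g_k$ is large enough in terms of $q,d,n,e$.
\end{enumerate}
Then there are no quasi-polynomials $P,Q_1,\dots,Q_e$ and no $\theta'<\theta$ such that
$$N_{\cO_k}(n,e,m)=P(m)q^{nm}+\sum_{j=1}^eQ_j(m)q^{jm}+O(q^{\theta'm}).$$
\end{thm}

We do not determine the best exponent in the remaining cases, notably for odd $e<n$.

The Riemann--Roch theorem counts points exactly as long as their polar divisor is nonspecial. The main work lies in bounding the others. Put
$$\theta_0=\max\Big\{\frac{e+1}2,\ \frac n2+1\Big\}\le\theta.$$

\begin{thm}\label{thm:special}
Among the points counted by $N_{\cO_k}(n,e,m)$, the number with special polar divisor is $O(q^{(\max\{e,\,n/2+1\}+\eps)m})$. Only $O(q^{(\theta_0+\eps)m})$ of these are non-collinear or inseparable over $k$.
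\end{thm}

The proof adapts two classical arguments: Castelnuovo's genus bound \cite[Ch.~III, \S2]{ACGH} and the tangent space computation for Severi varieties \cite[Ch.~3B]{HM}. For large $q$, bounds on the dimension of a moduli space lead to good point counts, as in the work of Glas \cite{Gla25}. To treat every $q$ we use an interpolation lemma, which we prove in full. Its concentration estimate follows Demailly's probabilistic treatment of jet differentials \cite{Dem11}. Interpolating in the Hasse derivatives of unknown polynomials is an idea from list decoding \cite{BCPZZ}, and the multiplicity estimate is modelled on \cite{DKSS}.

\subsection{Organization of the paper}
Section \ref{sec:prel} collects preliminaries, and Section \ref{sec:jet} proves the interpolation lemma. Theorem \ref{thm:special} is proved in Section \ref{sec:special}. Collinear points are counted in Section \ref{sec:lines}. Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:lead}, and Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

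\section{Preliminaries on function fields}\label{sec:prel}
Unless stated otherwise, implied constants depend on $k,n,e,\eps$. We write $y^+=\max(y,0)$. For $K\in\cK$, let $\pi:X\to C$ be the corresponding map of smooth projective curves.

The extension $K/k$ is simple, so it has at most $2^e$ intermediate fields. If its inseparable degree is $p^i$, then $K$ is a separable extension of $k^{1/p^i}$ of degree $e/p^i$.

\subsection{Riemann--Roch spaces}
Let $\cD_K$ be the set of effective divisors of $K$ supported above $S$. It has $O((m+1)^{s_K-1})$ elements of degree $m$. Let $\sL(D)$ be the Riemann--Roch space of $D$, let $\ell(D)$ be its dimension, and put $\chi(D)=\deg D+1-g_K$.

An effective divisor $D$ is \emph{special} if $\ell(D)>\chi(D)$. In that case all smaller effective divisors are special, $\deg D\le2g_K-2$, and $\ell(D)\le\frac12\deg D+1$ by Clifford's theorem.

If $k\subset L\subset K$, then $\sL(D)\cap L=\sL(B)$, where $B$ is the largest divisor of $L$ whose pullback is at most $D$. Hence
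\begin{equation}\label{eq:subfield}
\dim(\sL(D)\cap L)\le\deg D/[K:L]+1.
\end{equation}
If a vector bundle $\cF$ of bounded rank on $C$ is generically generated by global sections, it contains a trivial bundle of the same rank. Therefore
\begin{equation}\label{eq:ggg}
h^1(\cF)=O(1),\qquad h^0(\cF)=\deg\cF+O(1).
\end{equation}

\begin{lem}\label{lem:rank2}
Let $\cF\subset\pi_*\cO_X(D)$ have generic fibre $k+k\beta$, where $k(\beta)=K$. Then
$\binom e2\deg\cF+g_K\le(e-1)\deg D+O(1)$.
\end{lem}
\begin{proof}
Multiplication embeds $\Sym^{e-1}\cF$ in $\pi_*\cO_X((e-1)D)$. Both have rank $e$, and we compare degrees.
\end{proof}

We also need the linear form of Kneser's theorem, due to Hou, Leung and Xiang \cite{HLX}.

\begin{lem}\label{lem:kneser}
Let $F'/F$ be a finite separable field extension, and let $A,B\subset F'$ be nonzero $F$-subspaces. Let $AB$ be the span of the products, and let $H$ be the field $\{x\in F'\mid xAB\subset AB\}$. Then $\dim AB\ge\dim A+\dim B-\dim H$.
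\end{lem}

\subsection{Quadratic extensions}
Let $L$ be a function field with constant field $\F_q$. To a quadratic extension $K/L$ we attach the line bundle $M_K=(\pi_*\cO/\cO)^{-1}$ on the curve of $L$. If $K$ has constant field $\F_q$, then $\deg M_K=g_K+1-2g_L$. At most one quadratic extension is inseparable. The following count is of a standard kind; we include it for its uniformity in $L$.

\begin{lem}\label{lem:quad}
\begin{enumerate}
\item If $\deg M=\gamma>0$, the number of quadratic $K/L$ with $M_K\cong M$ is
$$\frac{2q^{2\gamma+1-g_L}}{(q-1)\zeta_L(2)}+O_q(\gamma q^{\gamma+8g_L}).$$
\item For $e=2$, the number of $K\in\cK$ of genus $g$ in which $S$ splits is $c_kq^{2g}+O((g+1)q^g)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $M$ of any degree $\gamma$, let $w(M)$ count the isomorphism classes of generically \'etale, locally free algebras $\cA$ of rank two with $\cA/\cO\cong M^{-1}$. Each has two automorphisms. Each equals $\cO+\cA'(-\mathfrak f)$ for a unique effective divisor $\mathfrak f$, where $\cA'$ is its normalization. The discriminant is a nonzero section of $M^2$, so $w(M)=0$ if $\gamma<0$.

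If $\gamma\ge2g_L$, then $\cA\cong\cO\oplus M^{-1}$. So $\cA$ is given by an equation $y^2+ay+b=0$ with $a\in H^0(M)$, $b\in H^0(M^2)$ and $a^2\ne4b$. The isomorphisms are $y\mapsto\lambda y+c$ with $\lambda\in\F_q^\times$ and $c\in H^0(M)$. Thus
$$w(M)=2q^{2\gamma+1-g_L}/(q-1)+O(q^\gamma).$$
For $0\le\gamma<2g_L$, choose $\mathfrak f\ge0$ with $2g_L\le\gamma+\deg\mathfrak f\le3g_L$. This gives $w(M)\le w(M(\mathfrak f))\ll q^{5g_L}$. There are at most $J_Lq^{j+1}\le q^{j+1+3g_L}$ effective divisors of degree $j$, by the Weil bound. M\"obius inversion over $\mathfrak f$ now gives (1).

For (2), note that for large $\gamma$ the proportion of pairs $(a,b)$ giving two distinct rational roots at every $v\in S$ is $2^{-s}\Pi_k(q^{-1})$. Invert over the $\mathfrak f$ prime to $S$, and sum over the $J_k$ classes $M$ of degree $g+1-2g_k$.
\end{proof}

\section{An interpolation lemma}\label{sec:jet}
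The notation of this section is independent of the rest of the paper.

\begin{lem}\label{lem:jet}
Let $c,M\ge1$ and $N,N'\le c$. Let $F_1,\dots,F_{N'}\in\F_q[t][x_1,\dots,x_N]$ have degree at most $c$ in $x$ and at most $cM$ in $t$. For integers $0\le b_i\le cM$, put
$$\cB=\{x\in\F_q[t]^N\mid\deg x_i<b_i\text{ for all }i\},\qquad T_x=\{v\in\cB\mid dF(x)v=0\}.$$
Then the number of $x\in\cB$ with $F(x)=0$ and $\dim_{\F_q}T_x\le\tau$ is $O_{q,c,\eps}(q^{\tau+\eps M})$.
\end{lem}

In the proof, constants depend only on $q$ and $c$ unless $\eps$ is indicated. It suffices to prove the bound $q^{\tau+O(\eps M)}$ for small $\eps$ and for $M$ large in terms of $\eps$. We may assume that $b=\sum b_i\ge\eps M$. Put
$$\delta=\lceil2\log_qM\rceil,\qquad a=\lfloor\eps^2b/\delta\rfloor,\qquad a'=\lceil\eps a\rceil,\qquad\lambda=a\delta.$$

\subsection{Division into classes}
Fix a solution $x$ with $\dim T_x\le\tau$. We construct subspaces $\cB=\cB_0\supset\cB_1\supset\cdots$. Let $\cB_\mu^-$ consist of the $v\in\cB_\mu$ with $\deg v_i<b_i-\lambda$ for all $i$. It has codimension at most $N\lambda$ in $\cB_\mu$.

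If $\cB_\mu^-\ne0$, choose $v\in\cB_\mu^-$ and a polynomial $G_{\mu+1}$ with $dG_{\mu+1}(x)v\ne0$. Take $G_{\mu+1}$ among the $F_j$ if possible, and among the coordinate functions otherwise. There are $\gg M^2/\log M$ primes of degree $\delta$ in $\F_q[t]$, so we can choose a new one, $\varpi_{\mu+1}$, not dividing $dG_{\mu+1}(x)v$. Let $\cB_{\mu+1}$ be the kernel of
$$dG_{\mu+1}(x):\cB_\mu\longrightarrow\F_q[t]/\varpi_{\mu+1}^a.$$
This map is onto, because $fv\in\cB_\mu$ whenever $\deg f<\lambda$. So $\dim\cB_\mu=b-\mu\lambda$, and the process stops after $J$ steps, where
\begin{equation}\label{eq:J}
b-N\lambda\le J\lambda\le b.
\end{equation}
A coordinate function is used only when $\cB_\mu^-\subset T_x$, hence at most $\tau/\lambda+N$ times.

The $J$ congruences define a subsheaf of $\bigoplus\cO_{\P^1}(b_i-1)$ for which $h^0$ and the Euler characteristic both equal $b-J\lambda$. So its $H^1$ vanishes, and its twist by $\cO(1)$ is globally generated. Thus
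\begin{equation}\label{eq:basis}
\F_q(t)^N\text{ has a basis of vectors }v\in\F_q[t]^N\text{ with }\deg v_i\le b_i,\quad\varpi_\mu^a\mid dG_\mu(x)v\quad\text{for all }i,\mu.
\end{equation}

Classify the solutions by the sequence $(\varpi_\mu,G_\mu)_{\mu\le J}$ together with the residues $G_\mu(x)\bmod\varpi_\mu^{a+a'}$ and $x\bmod\varpi_\mu^{a'}$. Since $F_j(x)=0$, the number of classes is at most
$$M^{O(\eps^{-2})}q^{\tau+N\lambda+(N+1)Ja'\delta}\le q^{\tau+O(\eps M)}.$$
It remains to show that a class $\Sigma$ has at most $q^{O(\eps M)}$ elements. After a translation we may assume that $0\in\Sigma$.

\subsection{Auxiliary polynomials}
We shall choose first $Q=p^\beta$, with $\beta\ge1/\eps$, and then $w$. Both will be large and independent of $M$. The \emph{jet} of $x$ is the vector $(x_{ij})_{1\le i\le N,\,0\le j<Q}$ defined by $x_i(t+u)\equiv\sum_jx_{ij}u^j\pmod{u^Q}$. We give the variable $x_{ij}$ weight $j$.

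Let $I=\{1,\dots,N\}\times\{1,\dots,Q-1\}$. Let $\mathcal W$ be the set of $l\in\mathbb Z_{\ge0}^I$ with $\sum jl_{ij}\le w$. For $U\subset I$ put
$$H=\sum_{j=1}^{Q-1}\frac1j,\qquad E=\frac{wH}{\#I+1},\qquad\omega(U)=\frac1H\sum_{(i,j)\in U}\frac1j,\qquad l(U)=\sum_{(i,j)\in U}l_{ij}.$$
As $w\to\infty$, the vectors $(jl_{ij}/w)$ equidistribute in the standard simplex. Its coordinates have mean $(\#I+1)^{-1}$, variance at most $(\#I+1)^{-2}$, and negative covariances. So in the limit $l(U)/E$ has mean $\omega(U)$ and variance at most $2N/H^2$. By Chebyshev's inequality, for large $w$ and each $U$,
\begin{equation}\label{eq:cheb}
\#\{l\in\mathcal W\mid|l(U)-\omega(U)E|>\eps^2E\}\le3N\eps^{-4}H^{-2}\,\#\mathcal W.
\end{equation}

Fix $\mu$, drop it from the notation, and let $R$ be the $\varpi$-adic completion of $\F_q[t]$. Some partial derivative of $G$ at $0$ is a unit of $R$; say it is the first. Then
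$$z=\Phi(x)=(G(x)-G(0),x_2,\dots,x_N)$$
has a formal inverse with coefficients in $R$. The map $f\mapsto f(t+u)\bmod u^Q$ lowers $\varpi$-adic valuations by at most $Q$, so it extends to $R$. Taking jets of the inverse expresses $x_{ij}$ as a power series over $R$ in the jet variables of $z$, with all monomials of weight at most $j$. So a polynomial $P\in\F_q[t][x_{ij}]$ of weight at most $w$ becomes a series $P^{(\mu)}\in R[[z_{ij}]]$ of weight at most $w$.

The \emph{$i$-degree} of a monomial is its degree in the variables with first index $i$. Call a monomial of weight at most $w$ \emph{deficient} if its total degree is less than $(N+2/\eps)E$ and one of its $i$-degrees is less than $(1-\eps^2)E$.

\begin{claim}
For each $U\subset I$ there is a nonzero $P_U\in\F_q[t][x_{ij}]$, of degree at most $\eps^2Eb$ in $t$, such that:
\begin{enumerate}
\item its monomials have weight at most $w$, all $i$-degrees at most $(1+2\eps^2)E$, and exponents satisfying $l(U)\ge(\omega(U)-\eps^2)E$;
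\item in each $P_U^{(\mu)}$, the coefficients of deficient monomials have valuation at least $(N+1)Ea$.
\end{enumerate}
\end{claim}
\begin{proof}
Allow each $x_{i0}$ any exponent up to $\eps^2E$. By \eqref{eq:cheb}, for large $Q$ at least $\frac12(\eps^2E)^N\#\mathcal W$ monomials satisfy (1). This gives $\gg_\eps E^{N+1}b\,\#\mathcal W$ unknowns over $\F_q$. Again by \eqref{eq:cheb}, there are $O_\eps(H^{-2}E^N\#\mathcal W)$ deficient monomials. By \eqref{eq:J}, condition (2) is therefore a system of $O_\eps(H^{-2}E^{N+1}b\,\#\mathcal W)$ homogeneous linear equations. It has a nonzero solution once $Q$ is large.
\end{proof}

\begin{claim}\label{clm:mult}
Each $P_U$ has multiplicity at least $(N-O(\eps))E$ at the jet of each $x\in\Sigma$.
\end{claim}
\begin{proof}
Let $r$ be the multiplicity; we may assume $r\le(1-\eps^2)NE$. The vectors $u^jv(t+u)$, for $0\le j<Q$ and $v$ in the basis \eqref{eq:basis}, form a basis of the jet space. Write the Taylor term of $P_U$ of degree $r$ in this basis, and take a nonzero coefficient $f\in\F_q[t]$. Then $\deg f\le(1+3\eps^2)Eb$.

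The map on jets induced by $\Phi$ has invertible differential. So this Taylor term is the degree $r$ term of $P_U^{(\mu)}$ at the jet of $\Phi(x)$, composed with that differential. At the jet of $\Phi(x)$, the $z_{1j}$ have valuation at least $a+a'-Q$, and the other coordinates have valuation at least $a'-Q$. The differential sends our basis to the integral vectors $u^j(d\Phi(x)v)(t+u)$, whose $z_{1j}$-coordinates have valuation at least $a-Q$.

Hence a monomial of total degree $l$ and $1$-degree $l_1$ contributes to $f$ a term of valuation at least $l_1(a-Q)+(l-r)(a'-Q)$. If the monomial is not deficient, this is at least
$$\nu=(1-\eps^2)E(a-Q)+\big((1-\eps^2)NE-r\big)(a'-Q).$$
For $l\ge(N+2/\eps)E$ we use here that $2(a'-Q)\ge\eps a$. For a deficient monomial, the coefficient already has valuation at least $\nu$.

This holds at all $J$ primes, so $J\delta\nu\le(1+3\eps^2)Eb$. By \eqref{eq:J} we have $J\delta(a-Q)\ge(1-O(\eps^2))b$ and $J\delta(a'-Q)\ge\eps b/2$. The claim follows.
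\end{proof}

\subsection{Completion of the proof of Lemma \ref{lem:jet}}
Work over an algebraic closure of $\F_q(t)$. Consider the locus where all the $P_U$ satisfy the multiplicity bound of Claim \ref{clm:mult}. By B\'ezout's inequality, the number and the degrees of its components are bounded independently of $M$. Let $W$ be a component, with generic point $y$. Order the variables so that $j$ is nondecreasing. Let $U_0$ index the coordinates of $y$ that are transcendental over the preceding ones, and put $U=U_0\cap I$.

Let $l$ be the lexicographic leading exponent of a nonzero polynomial $P$, the last variable being the most significant. Then
\begin{equation}\label{eq:SZ}
\operatorname{mult}_yP\le\sum_{(i,j)\notin U_0}l_{ij}.
\end{equation}
Indeed, write $y=(y',y'')$ with $y''$ the last coordinate, and let $P_0$ be the leading coefficient of $P$ in the last variable. Choose a Hasse derivative $\partial$ of order $\operatorname{mult}_{y'}P_0$ with $\partial P_0(y')\ne0$. The nonzero polynomial $\partial P(y',\cdot)$ vanishes at $y''$ to order at most its degree, and does not vanish there if $y''$ is transcendental over $y'$. Induction on the number of variables gives \eqref{eq:SZ}.

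Applied to $P_U$, this gives $N-O(\eps)\le N(1+2\eps^2)-\omega(U)+\eps^2$, so $\omega(U)=O(\eps)$. Let $W_\sigma$ be the closure of the projection of $W$ to the coordinates with $j<p^\sigma$. Its dimension is $\#\{(i,j)\in U_0\mid j<p^\sigma\}$. Therefore
$$\sum_{\sigma=1}^\beta p^{-\sigma}\dim W_\sigma\le N+2H\omega(U)=O(\eps\beta),$$
and $\dim W_\sigma=O(\eps p^\sigma)$ for some $\sigma$.

Write $x_i=\sum_{j<p^\sigma}t^jy_{ij}$ with $y_{ij}\in\F_q[t^{p^\sigma}]$. Then $x_i(t+u)\equiv\sum_j(t+u)^jy_{ij}\pmod{u^{p^\sigma}}$. So the $y_{ij}$ are linear coordinates on the ambient space of $W_\sigma$. For $x\in\cB$ they lie in a fixed set $Y$ with $\#Y\le q^{b/p^\sigma+1}$. Slicing by coordinate hyperplanes shows that $W_\sigma$ has at most $\deg W_\sigma\cdot(\#Y)^{\dim W_\sigma}$ points with all coordinates in $Y$. This is at most $q^{O(\eps M)}$, as required. \qed

\section{Proof of Theorem \ref{thm:special}}\label{sec:special}
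The quantities in this section depend only on $k$ and $S$. So we may replace $t$ by a separating element of $k$ whose poles are exactly the places of $S$. Fix a very ample effective divisor $A$ on $C$, supported on $S$.

\subsection{A genus bound}
Let $\alpha$ be an integral point with special polar divisor, such that $K=k(\alpha)\in\cK$ is separable over $k$. Put
$$D=(\alpha)_\infty+\pi^*A,\qquad m=\deg D,\qquad h=\ell(D),\qquad c=m-2h.$$
Clifford's theorem gives $c\ge-O(1)$. The system $|(\alpha)_\infty|$ has no base points, and $\sL(D)\supset\sL((\alpha)_\infty)\sL(A)$. Hence $|D|$ has no base points and maps $X$ birationally onto a curve $\bar X\subset\P^{h-1}$ through which $\pi$ factors. Let $\gamma$ be the arithmetic genus of $\bar X$.

\begin{lem}\label{lem:cast}
We have $\gamma\le m-h+\kappa c+O(1)$ with $\kappa=e-2$. If $\alpha$ is not collinear, we may take $\kappa=(e-3)/2$.
\end{lem}
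\begin{proof}
Put $i_j=h^1(\bar X,\cO(j))$. Since $h^0(\bar X,\cO(1))=h$, we have $\gamma=m-h+i_1+1$. We may assume $h\ge3$, since otherwise $\bar X=\P^1$ and $m=1$.

By Bertini's theorem, the generic hyperplane section of $\bar X$ is the spectrum of a separable extension of degree $m$ of the function field of the dual projective space. The triples consisting of two distinct smooth points of $\bar X$ and a hyperplane through both form an irreducible variety. So the Galois group is doubly transitive, and there are no proper intermediate fields. Linear forms span a subspace $B$ of dimension $h-1$ in this extension, and Lemma \ref{lem:kneser} gives $\dim B^2\ge\min(m,2h-3)$. The restriction sequence of the hyperplane section yields
\begin{equation}\label{eq:step}
i_j-i_{j+1}\le m-\min(m,2h-3)\le c+O(1)\qquad(j\ge1).
\end{equation}

Let $V$ be the $k$-span of $1,\alpha_1,\dots,\alpha_n$. If $V^j=K$, then $i_j=O(1)$ by \eqref{eq:ggg} applied to $\pi_*\cO_{\bar X}(j)$. Since $V^{e-1}=K$, the first assertion follows from \eqref{eq:step}.

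Now let $\alpha$ be non-collinear, so that $\dim V\ge3$. Suppose $V^{j+1}\ne K$, and let $L\ne K$ be its stabilizer. Lemma \ref{lem:kneser}, applied to $V^j$ and $VL$, gives
$$\dim V^{j+1}-\dim V^j\ge\dim VL-\dim L\ge2.$$
The last inequality is clear for $L=k$. Otherwise it holds because $VL$ is an $L$-space strictly containing $L$. Hence $\dim V^j\ge\min(e,2j+1)$. For odd $e$ we conclude by taking $j=(e-1)/2$.

For even $e$, take $j=e/2-1\ge1$. By \eqref{eq:step} it suffices to show that $i_j\le c/2+O(1)$. Saturate the subsheaf of $\pi_*\cO_{\bar X}(j)$ generated by $e-1$ sections that are independent over $k$. Let $\mathcal Q$ be the quotient line bundle. Then $i_j\le(-\deg\mathcal Q)^++O(1)$. Because $K$ is a field, multiplication gives an injection
$$\pi_*\cO_{\bar X}\longrightarrow(\pi_*\cO_{\bar X}(j))^\vee\otimes\mathcal Q.$$
Comparing degrees, and using \eqref{eq:step} and $c\le m$, we get
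$$-e\deg\mathcal Q\le2\gamma-jm+O(1)=2i_1+c-(j-1)m+O(1)\le2i_j+jc+O(1).$$
So $(e-2)i_j\le jc+O(1)$, and $e-2=2j$.
\end{proof}

\subsection{Counting covers}
\begin{lem}\label{lem:covers}
\begin{enumerate}
\item There are $O(q^{(2+\eps)g})$ fields $K\in\cK$ of genus $g$.
\item Consider the pairs $(K,D)$ with $K\in\cK$ separable over $k$, $D\in\cD_K$, $\deg D=m$ and $\ell(D)=h$, such that $|D|$ has no base points and maps $X$ birationally onto a curve $\bar X$ of arithmetic genus $\gamma$. Their number is $O(q^{\gamma+m-h+\eps(m+\gamma)})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Replacing $k$ by $k^{1/p^i}$, we may assume that $K/k$ is separable. Let $\psi:X\to\P^1$ be given by $t$. Its ramification divisor $R$ has degree $2g+O(1)$. We have $\psi_*\cO_X\cong\cA=\bigoplus\cO(-a_i)$ with $0\le a_i\le g+O(1)$. There are polynomially many choices of $\cA$, so we fix one.

The commutative unital algebra structures on $\cA$ are the solutions of a system as in Lemma \ref{lem:jet}. The unknowns are the structure constants and the unit. The group $\operatorname{Aut}\cA$ has $\gg q^{\dim\End\cA}$ elements, and it acts with bounded stabilizers on the structures coming from fields. So each $K$ gives $\gg q^{\dim\End\cA}$ solutions, and each solution comes from $O(1)$ fields.

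A tangent vector is a deformation $\tilde\cA$ of the algebra structure over $\F_q[\iota]$, where $\iota^2=0$. Since $K/\F_q(t)$ is separable, its generic fibre is uniquely identified with $K[\iota]$. The identification has the form $f\mapsto f+\iota\phi(f)$ with $\phi\in\End_{\F_q(t)}K$. The map $\phi$ depends linearly on the tangent vector and determines it. Locally on $\P^1$,
\begin{equation}\label{eq:deform}
\tilde\cA=\{f+\iota\sigma\mid f\in\cA,\ \sigma-\phi(f)\in\cA\}.
\end{equation}
As this is a ring, $\phi$ induces an $\cO_{\P^1}$-linear derivation $\cO_X\to K/\cO_X$. Such a derivation is an element
$$\xi=(\xi_P)_P\in H^0(\mathcal T_X(R)/\mathcal T_X),$$
where $\mathcal T_X$ is the tangent sheaf. Moreover $\xi=0$ exactly when $\phi\in\End\cA$. So the tangent space has dimension at most $\deg R+\dim\End\cA$, and Lemma \ref{lem:jet} gives (1).

(2) Here $g\le\gamma$. Each field has polynomially many $D$, so it suffices to count fields. Put $H=\psi^*\infty$, and $c_w=\lceil D_w/H_w\rceil$ for $w\mid\infty$. Let $\cF=\bigoplus\cO(b_i)$ be the sum of the summands of nonnegative degree in $\psi_*\cO_X(D)$. Fix $g$, $\cA$, the $b_i$ and the list of the $c_w$; again there are polynomially many choices. There are $\gg q^{\dim\End\cF}$ tuples $f_i\in\sL(D-b_iH)$ such that the $t^jf_i$, $0\le j\le b_i$, form a basis of $\sL(D)$.

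Add to the unknowns the sections $f_i$ of $\cA(m-b_i)$. Add also the idempotents $\eta_w\in\cA_\infty/t^{-m}\cA_\infty$ of the places $w\mid\infty$, with coordinates that are polynomials in $1/t$ of degree less than $m$. Impose in $\cA_\infty$ the conditions
$$\eta_w^2\equiv\eta_w\pmod{t^{-m}},\qquad\eta_wt^{b_i-m}f_i\equiv0\pmod{t^{c_w-m}}.$$
We turn these into equations by adding the quotients as unknowns and clearing powers of $t$. The result is a system as in Lemma \ref{lem:jet}, with $M=m+\gamma$. Each field gives $\gg q^{\dim\End\cA+\dim\End\cF}$ solutions. So it suffices to bound the tangent dimension at these solutions by
\begin{equation}\label{eq:tan}
\gamma+m-h+\dim\End\cA+\dim\End\cF+O(1).
\end{equation}

Idempotents lift uniquely, and the quotients are determined by the other unknowns. So a tangent vector is determined by $\phi$ and by the lifts $f_i+\iota\sigma_i\in K[\iota]$. If $\phi=0$, then $\sigma_i\in\sL(D+H-b_iH)$, which allows $\dim\End\cF+O(1)$ dimensions. It remains to bound the dimension of the space of $\xi$ that occur. Extend scalars to $\overline{\F}_q$ and put $D'=D+2H$.

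Every $f\in\sL(D)$ has a lift $f+\iota\sigma$ that is regular away from $\infty$ and becomes regular at $w$ after multiplication by $t^{-c_w}$. By \eqref{eq:deform}, $\sigma-\xi_P(df)$ is regular at each finite $P$, and $t^{-c_w}\sigma-\xi_w(d(t^{-c_w}f))$ is regular at $w$. Since $\xi_w(d(1/t))$ is regular, it follows that $\sigma-\xi_P(df)\in\cO_X(D')_P$ for every $P$. The residue theorem for $\sigma\omega$ gives
$$\sum_P\operatorname{Res}_P\big(\xi_P(df)\,\omega\big)=0\qquad\text{for all }\omega\in H^0(\Omega_X(-D')).$$
So $\xi$ is orthogonal to $\omega\,df\in H^0(\Omega_X^{\otimes2})$ under the perfect residue pairing between $\mathcal T_X(R)/\mathcal T_X$ and $\Omega_X^{\otimes2}|_R$.

Choose $f\in\sL(D)$ for which $\ord_Pdf$ is minimal at every $P\in R$, and put $Z=\min(R,\operatorname{div}(df)+D')\ge0$. The space of $\omega$ has dimension at least $g-m+h-O(1)$. The kernel of $\omega\mapsto\omega\,df|_R$ is $H^0(\Omega_X(-D'-R+Z))$. This subsheaf of $\Omega_X$ has degree at most $\deg Z$, so by Clifford's theorem the kernel has dimension at most $\frac12\deg Z+1$. Hence the $\xi$ that occur form a space of dimension at most
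$$g+m-h+\tfrac12\deg Z+O(1).$$

Finally, let $P\in Z$, and let $f_0\in\sL(D)$ have a pole of exact order $D_P$ at $P$. For every $f_1\in\sL(D)$,
$$\ord_Pd(f_1/f_0)\ge\ord_Pdf+D_P\ge Z_P-2H_P.$$
Put $\nu_P=(Z_P-2H_P)^+$. The map $d:\cO_X\to\bigoplus_P\Omega_X/\Omega_X(-\nu_PP)$ therefore kills $\cO_{\bar X}$. Its rank is
$$\sum_P\#\{1\le i\le\nu_P\mid p\nmid i\}\ge\tfrac12\sum_P\nu_P.$$
So $\gamma-g\ge\frac12\deg Z-O(1)$, and \eqref{eq:tan} follows.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:special}}
Consider first separable points. Passing from $(\alpha)_\infty$ to $D$ changes $m$ by a constant, and each pair $(K,D)$ comes from at most $q^{nh}$ points. By Lemmas \ref{lem:cast} and \ref{lem:covers}(2), the number of points with given $h$ is
$$\ll q^{2(m-h)+\kappa(m-2h)+nh+\eps m}.$$
The exponent is linear in $h$, and $0\le h\le m/2+O(1)$. So it is at most $(\max\{2+\kappa,\,n/2+1\}+\eps)m+O(1)$. This gives both assertions for separable points.

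A point of inseparable degree $p^i>1$ generates the same field over $k^{1/p^i}$, and is separable of degree $e'\le e/2$ there. If $e'\ge2$, the first assertion over $k^{1/p^i}$ gives the exponent $\max\{e',n/2+1\}\le\theta_0$. If $e'=1$, the field is fixed and has no special divisors of large degree. \qed

\section{Points on lines}\label{sec:lines}
\subsection{A fixed line}
A direction of height $u$ is a line subbundle $\cH^{-1}\subset\cO_C^n$ with $\deg\cH=u$. The $k$-lines $\Lambda$ with this direction correspond to the rational sections of $\mathcal N=\cO_C^n/\cH^{-1}$. Let $B$ be the polar divisor of the section.

If $\Lambda$ contains an algebraic integral point, then $B$ is supported on $S$. As $C\setminus S$ is affine, this means that $\Lambda\in\mathfrak L$. In that case $r=r(\Lambda)=\deg B$. There are $O(q^{nu})$ directions of height $u$. So by \eqref{eq:ggg} applied to $\mathcal N(B)$,
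\begin{equation}\label{eq:nlines}
\#\{\Lambda\in\mathfrak L\text{ with invariants }u,r\}\ll(r+1)^sq^{(n+1)u+(n-1)r}.
\end{equation}

Let $\cF$ be the sheaf generated by $1,x_1,\dots,x_n$ in the space of affine-linear functions on $\Lambda$. It has a local basis $\varpi_v^{-B_v},z$, where $\varpi_v$ is a uniformizer and $z$ is a coordinate on $\Lambda$. There is an exact sequence $0\to\cO(B)\to\cF\to\cH\to0$.

An effective zero-cycle of degree $j$ on $\Lambda$ is given by a monic polynomial in $z$. Equivalently, it is a rational section of $\Sym^j\cF\otimes\cH^{-j}$ that maps to $1$ in the quotient $\cO_C$. Let $A$ be the polar divisor of this section. Extend the height $\deg(\alpha)_\infty$ additively from closed points to cycles. By Gauss's lemma in the above basis, the cycle is integral if and only if $A$ is supported on $S$, and its height is $jr+\deg A$.

The cycles with polar divisor at most $A$, if there are any, form a coset of $H^0(\mathcal U_j(A))$, where
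$$\mathcal U_j=\cO(B)\otimes\Sym^{j-1}\cF\otimes\cH^{-j}.$$
This bundle has a filtration by line bundles of degrees $i(r-u)$, $1\le i\le j$. When all the numbers $\deg A+i(r-u)$ exceed $2g_k-2$, we have $H^1(\mathcal U_j(A))=0$. Then such cycles exist and Riemann--Roch counts them. So the generating series of integral cycles of degree $j$, by height, is
\begin{equation}\label{eq:Aj}
A_j(T)=T^{jr}\,\Pi_k(T)\Big(\frac{q^{\binom{j+1}2(r-u)+j(1-g_k)}}{\Pi_k(q^jT)}+E_j(T)\Big).
\end{equation}
Here $E_j$ is a polynomial of degree at most $j(u-r)^++2g_k$, and $E_j=0$ if $r\ge u+2g_k$.

Let $A_{j,i}$ be the same series over $k\F_{q^i}$, where $u$ and $r$ are unchanged. Let $G_{j,i}$ be the part of it that counts cycles remaining prime over $k\overline{\F}_q$. Unique factorization gives
$$1+\sum_{j\ge1}A_j(T)Y^j=\exp\Big(\sum_{i,j\ge1}G_{j,i}(T^i)\frac{Y^{ij}}i\Big),$$
and likewise over each $k\F_{q^i}$. Put $G_\Lambda=G_{e,1}$. By induction,
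\begin{equation}\label{eq:G}
G_\Lambda-A_e\text{ is a fixed linear combination of products }\prod_\nu A_{j_\nu,i_\nu}(T^{i_\nu}),\quad\sum_\nu i_\nu j_\nu=e,\quad j_\nu<e.
\end{equation}
Each product has at most one factor with $j_\nu>e/2$, and that factor has $i_\nu=1$. So there is a polynomial
$$\Delta(T)=\Delta_0(T)\prod_{e/2<j\le e}\Pi_k(q^jT),$$
independent of $\Lambda$, such that $\Delta_0$ has no zeros in $|T|<q^{-e/2}$ and
\begin{equation}\label{eq:poly}
\Delta G_\Lambda\text{ is a polynomial of degree at most }e\max(u,r)+O(1).
\end{equation}

\subsection{Summation over lines}
\begin{lem}\label{lem:lines}
If $n<2e-2$, then $\sum_{\Lambda\in\mathfrak L}\Delta G_\Lambda$ converges absolutely and locally uniformly in $|T|<q^{-\theta}$.
\end{lem}
\begin{proof}
For $n=1$ there is only one line. So assume $n\ge2$; then either $e\ge4$, or $e=3$ and $n\le3$.

Put $x=m/e$, and sum over $\Lambda$ the absolute values of the coefficients of $T^m$. By \eqref{eq:poly}, the result is at most a constant times the number of integral points of degree $e$, constant field $\F_q$ and height at most $m$ that lie on lines with $\max(u,r)\ge x-O(1)$.

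If $\Lambda$ carries such a point, with polar divisor $D$, then $\cF\subset\pi_*\cO_X(D)$. By adjunction, every line subbundle of $\cF$ has degree at most $x$. In particular $r\le x$. Lemma \ref{lem:rank2} gives $u+r\le2x+O(1)$. So $(u,r)$ lies within $O(1)$ of
\begin{equation}\label{eq:region}
\text{the segment from $(0,x)$ to $(x,x)$, or the triangle with vertices $(x,x)$, $(x,0)$, $(2x,0)$.}
\end{equation}

By Riemann--Roch, $\cF$ has a line subbundle of degree $b$ with $(u+r)/2-O(1)\le b\le x$. As $\deg A\le m-er$, the induced filtration of $\mathcal U_e(A)$ gives
$$h^0(\mathcal U_e(A))\le\sum_{i=0}^{e-1}\big(m-u-i(u+r-b)-(e-1-i)b\big)^++O(1).$$
The sum is convex in $b$ and symmetric about $(u+r)/2$, so we may replace $b$ by $x$. By \eqref{eq:nlines}, the lines with invariants $u,r$ contribute $\ll(m+1)^{O(1)}q^{\Psi(u,r)}$, where
$$\Psi(u,r)=(n+1)u+(n-1)r+\sum_{i=0}^{e-1}\big(x-u+i(2x-u-r)\big)^+.$$
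This function is convex. At $(0,x)$, $(x,x)$, $(x,0)$ and $(2x,0)$, the values of $\Psi/x$ are respectively
\begin{equation}\label{eq:vertices}
n-1+\tbinom{e+1}2,\qquad2n,\qquad n+1+\tbinom e2,\qquad2n+2.
\end{equation}
The first is at most $e\theta$ by definition, and the third is smaller than the first. Also $2n+2\le e(n/2+1)$ if $e\ge4$, while $2n+2\le n+5=e\theta$ if $e=3$ and $n\le3$. Hence $\Psi\le\theta m+O(1)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lead}}\label{sec:main}
Let $\gen(K,D)$ be the number of $\alpha\in\sL(D)^n$ with $k(\alpha)=K$. Summing over the divisors $D\ge(\alpha)_\infty$ in $\cD_K$ gives
\begin{equation}\label{eq:Z}
Z(T):=\sum_{m\ge0}N_{\cO_k}(n,e,m)T^m=\sum_{K\in\cK}\Pi_K(T)\sum_{D\in\cD_K}\gen(K,D)T^{\deg D}.
\end{equation}
For $n\ge3$, replacing $\gen(K,D)$ by $q^{n\chi(D)}$ produces
$$M(T)=\sum_{K\in\cK}q^{n(1-g_K)}\frac{\Pi_K(T)}{\Pi_K(q^nT)}.$$
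This converges by Lemma \ref{lem:covers}(1). Only finitely many polynomials $\Pi_K$ occur, so $M$ is rational. For $m\ge1$ its coefficient of $T^m$ is $P(m)q^{nm}$, where $P$ is a quasi-polynomial of degree less than $se$. For $n\le2$ we put $M=0$.

\begin{lem}\label{lem:nonspecial}
Let $n\ge2$. Consider the triples $(K,D,\alpha)$ with $K\in\cK$, $D\in\cD_K$ nonspecial of degree $m$, and $\alpha\in\sL(D)^n$. The number with $k(\alpha)\ne K$ is $O(q^{(n/2+1+\eps)m})$. If $n<2e-2$, the same bound holds for those with $k(\alpha)=K$ and $\alpha$ collinear.
\end{lem}
\begin{proof}
Write $g=g_K$, so that $\ell(D)=m+1-g$ and $g\le m$. By \eqref{eq:subfield} and Lemma \ref{lem:covers}(1), the first number is
$$\ll\sum_{g\le m}q^{(2+\eps)g+n\min(m-g,\,m/2)},$$
which gives the bound.

In the second case, some coordinate $\beta$ generates $K$, and the others lie in $\sL(D)\cap(k+k\beta)$. Let $y$ be the dimension of this space. By \eqref{eq:ggg} and Lemma \ref{lem:rank2},
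$$g+y\le m+1,\qquad g+\tbinom e2y\le(e-1)m+O(1).$$
There are $\ll q^{m+(1+\eps)g+(n-1)y}$ triples with given $g$ and $y$. So we need $g+(n-1)y\le nm/2+O(1)$. For $n=2$ this is the first inequality. For $e\ge4$ it follows from the first, because the second gives $y\le m/2+O(1)$. For $n=e=3$ it is the average of the two.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}
Let $n\ge2$. If $n<2e-2$, let $\gen^*(K,D)$ count only the non-collinear generating tuples. Otherwise put $\gen^*=\gen$, and note that then $e\le n/2+1$. We claim that for $n\ge3$
\begin{equation}\label{eq:err}
\sum_{K\in\cK}\ \sum_{D\in\cD_K,\ \deg D=m}\big|\gen^*(K,D)-q^{n\chi(D)}\big|\ll q^{(\theta_0+\eps)m}.
\end{equation}
Lemma \ref{lem:nonspecial} covers the nonspecial $D$. If $D$ is special, so is the polar divisor of every tuple in $\sL(D)^n$, and a given point occurs for polynomially many $D$. So Theorem \ref{thm:special} bounds the sum of $\gen^*$ over special $D$. The sum of $q^{n\chi(D)}$ over special $D$ is
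$$\ll(m+1)^{se}\sum_{g>m/2}q^{(2+\eps)g+n(m-g)}\ll q^{(n/2+1+\eps)m}.$$
This proves \eqref{eq:err}. For $n=2$ the same bound holds for the sum of $\gen^*$ itself, since the nonspecial divisors contribute $\ll(m+1)^{se}\sum_{g\le m}q^{(2+\eps)g+2(m-g)}$.

A point of degree $e\ge2$ lies on at most one $k$-line. So $e\sum_\Lambda G_\Lambda$ counts the collinear points, except that inseparable ones get a weight between $1$ and $e$. When $2\le n<2e-2$, there are $O(q^{(\theta_0+\eps)m})$ of these, by Theorem \ref{thm:special} and Lemma \ref{lem:nonspecial}. For $n=1$ the same bound holds, because an inseparable minimal polynomial has at most $e/2$ free coefficients, all in some $\sL(A)$ with $A\in\cD_k$ of degree $m$. Therefore, for all $n\ge1$,
\begin{equation}\label{eq:decomp}
Z(T)=M(T)+e\sum_{\Lambda\in\mathfrak L}G_\Lambda(T)+\mathcal E(T),
\end{equation}
where $\mathcal E$ is holomorphic in $|T|<q^{-\theta_0}$, and the sum over lines is omitted if $n\ge2e-2$.

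By Lemma \ref{lem:lines}, the sum over lines continues meromorphically to $|T|<q^{-\theta}$. Since $\theta>e/2$, its poles there are zeros of $\Pi_k(q^jT)$ with $\theta<j\le e$. They have order at most $s$, and each is $q^{-j}$ times a root of unity. Subtracting the principal parts and applying Cauchy's estimate gives \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:lead}}
By partial fractions, if $\rho_K\mid m$ then the coefficient of $T^m$ in $q^{j(1-g_K)}\Pi_K(T)/\Pi_K(q^jT)$ is
\begin{equation}\label{eq:coef}
S_{\cO_K}(j)\,m^{s_K-1}q^{jm}\big(1+O(1/m)\big).
\end{equation}
The leading term comes from the poles $\zeta q^{-j}$ with $\zeta^{\rho_K}=1$.

\smallskip\noindent$\bullet$ Suppose that $n\ge\max(e,3)$. Then $\theta<n$ and $\deg Q_j\le s-1\le se-2$. So the leading term comes from the fields with $s_K=se$ in $M$, and is given by \eqref{eq:coef}. Such fields exist: by weak approximation there is a polynomial of degree $e$ that splits into distinct linear factors at each place of $S$ and is Eisenstein at another place.

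\smallskip\noindent$\bullet$ Suppose that $n<e$. Then $\theta<e$, and the dominant poles lie on $|T|=q^{-e}$. By \eqref{eq:G}, the functions $G_\Lambda$ and $A_e$ have the same principal parts there. By Lemma \ref{lem:lines}, these may be summed over $\Lambda$. Since $\rho_k\mid r$, at $T=\zeta q^{-e}$ with $\zeta^{\rho_k}=1$ we have
$$T^{er}q^{\binom{e+1}2(r-u)}=q^{-\binom{e+1}2u-\binom e2r}.$$
The formula and the convergence of the series follow from \eqref{eq:Aj} and \eqref{eq:coef}.

\smallskip\noindent$\bullet$ Suppose that $n=e=2$. For $D\in\cD_K$ of degree $m$, let $B$ be the largest divisor with $\pi^*B\le D$, and let $r=\deg B$. The line bundle $\pi_*\cO_X(D)/\cO_C(B)$ has degree $\delta=m-r-g_K-1+2g_k$. If $\delta<0$, then $\gen(K,D)=0$. By \eqref{eq:ggg} we always have $\gen(K,D)\ll q^{2\chi(D)}$. If $r\ge2g_k$ and $\delta\ge0$, then Riemann--Roch gives $\gen(K,D)=q^{2\chi(D)}(1+O(q^{-2\delta}))$.

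By Lemma \ref{lem:quad}(1) there are $O(q^{2g})$ fields of genus $g$. So the fields with $s_K<2s$ contribute $O(m^{2s-1}q^{2m})$ to the sum of $\gen(K,D)$.

When $S$ splits, label the two places above each $v\in S$. Then $D$ is a vector $(D_v',D_v'')_{v\in S}$ of nonnegative integers with $\sum(D'_v+D''_v)\deg v=m$, and $r=\sum\min(D'_v,D''_v)\deg v$. Fix such a vector with $r\ge2g_k$. By Lemma \ref{lem:quad}(2), the sum of $\gen(K,D)$ over the split fields is
$$c_kq^{2m+2}(m-r)+O(q^{2m}).$$
The $O(m^{s-1})$ vectors with $r<2g_k$ contribute $O(mq^{2m})$ each.

On a simplex with $2s$ vertices, the minimum of two barycentric coordinates has mean $1/(4s)$. Comparing with an integral, the sum of $m-r$ over all vectors is therefore
$$\frac34\cdot\frac{\rho_k\,m^{2s}}{(2s-1)!\prod_{v\in S}(\deg v)^2}+O(m^{2s-1}).$$
Finally, the factor $\Pi_K(T)=\Pi_k(T)^2$ in \eqref{eq:Z} multiplies the leading term by $\Pi_k(q^{-2})^2$. \qed

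\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
In both cases $\theta\notin\{1,\dots,e\}\cup\{n\}$. An expansion with a smaller error would thus make $Z$ holomorphic at $T_0=q^{-\theta}$. We show that $Z(T)$ is unbounded as $T$ increases to $T_0$.

\subsection{Case (1)}
Here $e\ge3$, $n<2e-2$, $\theta_0<\theta$ and $e\theta=n-1+\binom{e+1}2$. By \eqref{eq:decomp}, it suffices to show that $\sum_\Lambda G_\Lambda$ is unbounded. Note that $\Delta(T_0)\ne0$.

For the lines with $r<u+2g_k$, only the triangle in \eqref{eq:region} occurs. The last three values in \eqref{eq:vertices} are strictly less than $e\theta$, with one exception: the value at $(2x,0)$ when $n=e=3$. In that case we bound the points with nonspecial polar divisor by Lemma \ref{lem:nonspecial}. For the other points, Clifford's theorem gives $u+r\le\ell(D)+O(1)\le3x/2+O(1)$, which cuts off that vertex. So in every case, the proof of Lemma \ref{lem:lines} shows that the sum over these lines is holomorphic at $T_0$.

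For $r\ge u+2g_k$ and $T$ near $T_0$, equations \eqref{eq:Aj} and \eqref{eq:G} give
$$G_\Lambda(T)=T^{er}\Big(q^{\binom{e+1}2(r-u)}\,\frac{q^{e(1-g_k)}\Pi_k(T)}{\Pi_k(q^eT)}+O\big(q^{e^2(r-u)/2}\big)\Big).$$
The error terms have bounded sum by \eqref{eq:nlines}, because $\max(2n,\,n-1+e^2/2)<e\theta$. The main terms all have the same sign.

Now put $Y=q^{\binom{e+1}2}T^e$, which increases to $q^{1-n}$. The lines parallel to the first axis have $u=0$. Summed over them,
$$\sum_\Lambda Y^{r(\Lambda)}=\Pi_k(Y)\sum_{B\in\cD_k}q^{(n-1)\ell(B)}Y^{\deg B}\longrightarrow\infty.$$
Only finitely many of these lines have $r<2g_k$. So the sum of the main terms is unbounded. \qed

\subsection{Case (2)}
In this subsection, the constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $q,d,n,e$. We have $\theta=n/2+1>2$. By \eqref{eq:err}, the series
$$Z(T)-M(T)=\sum_K\Pi_K(T)\sum_D\big(\gen(K,D)-q^{n\chi(D)}\big)T^{\deg D}$$
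converges absolutely for $0<T<T_0$, and there $\Pi_K(T)\asymp1$. We compare its negative and positive terms.

Let $L/k$ have degree $e/2$ and constant field $\F_q$. Then $g_L\ge g_k$, and $\zeta_L(2)\le\zeta_L(5/4)\le\zeta_{\F_q(t)}(5/4)^{de}$. There are at least $J_Lq^{g_L}$ effective divisors of degree $2g_L$, so $J_L\ll q^{3g_L/2}$. Since $g_k$ is large, Lemma \ref{lem:quad}(1) shows that each line bundle of degree $\gamma\ge40g_L$ equals $M_K$ for $\asymp q^{2\gamma-g_L}$ quadratic extensions $K/L$. Put
$$\sigma_L(T)=\sum_{B\in\cD_L,\ \deg B\ge40g_L}q^{n\chi(B)+2\deg B}\,T^{2\deg B}.$$
This tends to infinity as $T$ increases to $T_0$.

\smallskip\noindent\emph{Negative terms.} Write $m=\deg D$ and $h_L=\dim(\sL(D)\cap L)$. Then
$$q^{n\chi(D)}-\gen(K,D)\le\sum_{k\subset L\subsetneq K}q^{n\min(\chi(D),\,h_L)}.$$
By Lemma \ref{lem:covers}(1), the triples $(K,L,D)$ with $h_L\le0.49m+1$ or $g_K\le0.49m$ contribute $O(q^{(\theta'+\eps)m})$ in degree $m$, where
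$$\theta'=\max\{1.02+0.49n,\ 0.98+n/2\}<\theta.$$
So their total stays bounded as $T\to T_0$.

For the other triples, $[K:L]=2$ by \eqref{eq:subfield}. Write $D$ as the pullback of $B\in\cD_L$ plus an effective divisor of degree $j$, with $B$ maximal, and put $r=\deg B$. Then $0.49m<r\le m/2$. By Clifford's theorem $B$ is nonspecial, so $g_L=r+1-h_L<m/100$. Hence $r$ and $\gamma=\deg M_K$ are both at least $40g_L$. Moreover
$$\chi(D)=\chi(B)+r+j+1-g_L-\gamma.$$
For fixed $L,B,j$, the sum over $K$ and $D$ is therefore
$$\ll(j+1)^{de}\sum_\gamma J_Lq^{2\gamma-g_L}\,q^{n\chi(B)+n\min(0,\,r+j+1-g_L-\gamma)}\ll(j+1)^{de}J_L\,q^{n\chi(B)+2r+2j-3g_L}.$$
Multiply by $T^{2r+j}$ and sum, using $q^2T_0<1$. The negative terms then total at most
$$O(1)+C_1\sum_Lq^{-3g_L/2}\sigma_L(T)$$
in absolute value, where $C_1\ll1$.

\smallskip\noindent\emph{Positive terms.} Let $B\in\cD_L$ have degree $r\ge40g_L$. Let $K/L$ be one of the $\gg q^{2r-g_L}$ quadratic extensions with $M_K\cong\cO(B)$, and let $D$ be the pullback of $B$. The direct image of $\cO_X(D)$ on the curve of $L$ is $\cO(B)\oplus\cO$. So $\ell(D)=\chi(B)+1$, while $\chi(D)=\chi(B)+1-g_L$.

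By \eqref{eq:subfield}, at least half of the elements of $\sL(B)$ generate $L/k$. A tuple generates $K/k$ if its first coordinate is such an element and its second lies outside $L$. Hence
$$\gen(K,D)-q^{n\chi(D)}\ge\tfrac14q^{n\chi(B)}.$$
Each $K$ contains at most $2^e$ fields $L$. So the positive terms total at least $C_2\sum_Lq^{-g_L}\sigma_L(T)$, where $C_2\gg1$. In particular this sum is finite for $T<T_0$.

If $g_k$ is so large that $C_1q^{-g_k/2}\le C_2/2$, then
$$Z(T)-M(T)\ge\tfrac12C_2\sum_Lq^{-g_L}\sigma_L(T)-O(1)\longrightarrow\infty.$$
Since $M$ is holomorphic at $T_0$, this proves the theorem. \qed

\end{document}
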